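\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}%
  {\nolinebreak\hfill\rule[-1.5pt]{5pt}{10.5pt}\par\medskip}

\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\npa}{\ensuremath{\mathrm{NP}^A}}
\newcommand{\npconp}{\ensuremath{\mathrm{NP}\cap\mathrm{coNP}}}
\newcommand{\dpcodp}{\ensuremath{\mathrm{DP}\cap\mathrm{coDP}}}
\newcommand{\dpcodpa}{\ensuremath{\mathrm{DP}^A\cap\mathrm{coDP}^A}}
\newcommand{\rsn}{\ensuremath{\mathrm{R}_{1\text{-}tt}^{\mathcal{SN}}(\mathrm{NP})}}
\newcommand{\rsna}{\ensuremath{\bigl(\rsn\bigr)^A}}
\newcommand{\onett}{\ensuremath{\leq_{1\text{-}tt}^{p,A}}}
\newcommand{\twott}{\ensuremath{\leq_{2\text{-}tt}^{p,A}}}
\newcommand{\sntt}{\ensuremath{\leq_{1\text{-}tt}^{\mathcal{SN},A}}}

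\title{\rsn\ Distinguishes Robust Many-One and Turing Completeness:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Why can a complexity class have Turing-complete sets and yet lack many-one
complete sets? Hemaspaandra, Hemaspaandra, and Hempel constructed a
recursive oracle relative to which \rsn\ has 2-truth-table complete sets
but no 1-truth-table complete sets. We give a short, self-contained proof
of their theorem. Each stage of our construction reads off the truth-table
that a supposed reduction is about to use, and writes its negation into
the oracle. The same oracle confirms their conjecture that \dpcodp\ also
distinguishes robust 1-truth-table completeness from robust 2-truth-table
completeness.
\end{abstract}

\section{Introduction}

This paper concerns the {\em existence\/} of complete sets, and how it
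depends on the reducibility used. A class {\em robustly\/} has complete
sets if it has them relative to every oracle. Sipser~\cite{Sip82} showed
that \npconp\ does not robustly have many-one complete (m-complete) sets,
and Hartmanis and Hemachandra~\cite{HH88} did the same for UP. Passing to
Turing completeness (T-completeness) does not help these classes.
For \npconp, and indeed for any class closed downwards under Turing
reductions, T-complete sets exist exactly when m-complete sets
do~\cite{Gur83,Amb86}, and UP lacks T-complete sets in some relativized
world~\cite{HJV93}.

Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH98} found a natural class
for which the two notions come apart. It is \rsn, the closure of NP under
strong nondeterministic 1-truth-table (1-tt) reductions. They proved that
it robustly has 2-tt-complete sets, and that relative to some recursive
oracle it has no 1-tt-complete sets. The second statement is the hard one,
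and we know of no proof of it other than theirs.

That proof first rewrites the class in terms of parallel access to
\npconp\ and NP, links 1-tt-completeness to m-completeness, and
characterizes completeness by polynomial-time sets of machine indices. It
then diagonalizes against such index sets. The construction keeps a list
of canceled requirements, quantifies over oracle extensions to protect
codings at longer lengths, and divides into nested cases according to how
the NP query reacts to the possible insertions.

Our proof needs none of this. It works directly from the definition of the
class, and its idea is the following. A supposed reduction from a test
language to a complete set decides an input by applying a truth-table to
the answer to one NP question. A single accepting path fixes both the
table and the question. The test language also applies a table to the
answer to one NP question, but it looks up its table in the oracle. So we
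freeze the path, write the {\em negated\/} table into the oracle, and make
the two NP questions have the same answer. The reduction is then wrong,
whatever the table and whatever the answer.

Several ingredients are inherited. Freezing an accepting path and adding
an unqueried witness is the method of Baker, Gill, and
Solovay~\cite{BGS75}. Giving each candidate machine its own test language,
which must lie in the class only if the machine keeps its promise, goes
back to Sipser~\cite{Sip82}. Our test languages are modeled on those
of~\cite{HHH98}, which compare an oracle-coded \npconp\ bit with an NP bit.
What we add is to code the whole truth-table, chosen before the NP machine
is run. This is what removes the case analysis.

The argument never uses that the complete set's reduction to NP is
single-valued. It therefore applies to \dpcodp\ as well, and so proves the
conjecture stated at the end of~\cite{HHH98}. We know of no earlier proof
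of that conjecture.

Two further lines of work are related, although we use neither. Bovet,
Crescenzi, and Silvestri~\cite{BCS92} and Vereshchagin~\cite{Ver94} give
general combinatorial criteria for the robust existence of complete sets.
Pitassi, Shirley, and Watson~\cite{PSW21} show that in communication
complexity \dpcodp\ coincides with $\mathrm{P}^{\mathrm{NP}[1]}$ for total
functions but not for partial ones, an analogue of the gap between kept
and broken promises that is exploited here.

\section{Preliminaries}\label{s:prelim}

Let $\Sigma=\{0,1\}$, and let $\chi_L$ be the characteristic function of
$L\subseteq\Sigma^*$. A {\em table\/} is a function
$\alpha:\{0,1\}\to\{0,1\}$, written as the two-bit string
$\alpha(0)\alpha(1)$. The class $\mathrm{DP}^A$ consists of the
differences $L_1-L_2$ of \npa\ sets~\cite{PY84}, and $\mathrm{coDP}^A$
consists of their complements.

We fix effective enumerations, indexed by the positive integers, of three
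kinds of polynomial-time oracle machines: nondeterministic transducers
$F_i$, deterministic transducers $M_j$, and nondeterministic acceptors
$N_k$. As usual, each machine carries a polynomial clock that does not
depend on the oracle. A run of $M_j$, or an accepting path of $F_i$,
outputs a pair $(y,\alpha)$ consisting of a string and a table. Malformed
outputs are read as some fixed pair.

\begin{definition}\label{d:red}
Let $A$, $K$, and $C$ be sets.
\begin{enumerate}
\item $F_i^A$ is a {\em multivalued 1-tt reduction\/} from $K$ to $C$ if,
for every $x$, $F_i^A(x)$ has an accepting path, and the output
$(y,\alpha)$ of every accepting path satisfies
\[ \chi_K(x)=\alpha(\chi_C(y)). \]
\item $K\sntt C$ if there is such a reduction that is single-valued, i.e.,
for each $x$ all accepting paths have the same output.
\item $K\onett C$ if there is a $j$ such that, for every $x$, the output
$(y,\alpha)$ of $M_j^A(x)$ satisfies the same equation.
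\item $\rsna=\{K \mid (\exists C\in\npa)[K\sntt C]\}$.
\end{enumerate}
\end{definition}

Parts 2--4 are the fully relativized notions of~\cite{HHH98}, in which
part~2 follows Rich~\cite{Ric89} and Homer and Longpr\'e~\cite{HL94}.
Part~1 is in the spirit of the reductions of Adleman and
Manders~\cite{AM77} and Long~\cite{Lon82}. The reducibilities
$\leq_m^{p,A}$, $\twott$, and $\leq_T^{p,A}$ have their usual meanings.

\section{An equivalent form of {\boldmath\dpcodp}}\label{s:form}

This section locates \rsn\ by a routine manipulation of differences of NP
sets. The oracle construction does not depend on it. We use it only for
2-tt-completeness and for the extension to \dpcodp.

\begin{theorem}\label{t:form}
For every oracle $A$, a set $K$ is in \dpcodpa\ if and only if, relative
to $A$, it has a multivalued 1-tt reduction to some set in \npa.
\end{theorem}

\begin{proof}
Let $F_i^A$ reduce $K$ to $C\in\npa$. Define the \npa\ sets
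\begin{align*}
L_1&=\{x \mid F_i^A(x)\text{ has an output }(y,\alpha)\text{ with }
        y\in C\text{ or }\alpha(0)=1\},\\
L_2&=\{x \mid F_i^A(x)\text{ has an output }(y,\alpha)\text{ with }
        y\in C\text{ and }\alpha(1)=0\}.
\end{align*}
If $x\in K$, every output has $\alpha(\chi_C(y))=1$, so $x\in L_1-L_2$.
If $x\notin K$, every output has $\alpha(\chi_C(y))=0$, so an output that
puts $x$ in $L_1$ also puts it in $L_2$. Hence $K=L_1-L_2$. Negating all
tables gives $\overline K\in\mathrm{DP}^A$ as well.

Conversely, let $K=L_1-L_2$ and $\overline K=L_3-L_4$, with all four sets
in \npa, and let $C=0L_2\cup 1L_4\in\npa$. On input $x$, either guess and
verify that $x\in L_1$ and output $(0x,\text{negation})$, or guess and
verify that $x\in L_3$ and output $(1x,\text{identity})$. Some path
accepts, since $L_1\cup L_3=\Sigma^*$. Every output is correct, since
$\chi_K=1-\chi_{L_2}$ on $L_1$ and $\chi_K=\chi_{L_4}$ on $L_3$.
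\end{proof}

In particular we recover, in every relativized world, inclusions observed
in~\cite{HHH98}.

\begin{corollary}\label{c:where}
For every oracle $A$, $\npa\subseteq\rsna\subseteq\dpcodpa$.
\end{corollary}

\section{Completeness}\label{s:completeness}

We now prove the main theorem. Its first sentence is Theorem~4.6 of the
arXiv version of~\cite{HHH98}. Its second sentence implies the first, by
Definition~\ref{d:red}, and is the statement that we prove.

\begin{theorem}\label{t:main}
There is a recursive oracle $A$ for which \rsna\ has no \onett-complete
set. In fact, no set that has, relative to $A$, a multivalued 1-tt
reduction to an \npa\ set is \onett-hard for \rsna.
\end{theorem}

\begin{proof}
The oracle contains three kinds of strings. For $i,n\geq1$, a table
$\tau$, and $u\in\Sigma^n$, we call
\[
0^i1^n \text{ an {\em $n$-flag}},\qquad
10\tau u \text{ an {\em $n$-key\/} carrying }\tau,\qquad
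11u \text{ an {\em $n$-witness}}.
\]
Each such string determines its kind and its parameters, and has length
greater than $n$.

\medskip\noindent{\em The test languages.}
Let $W=\{0^n \mid A\text{ contains an $n$-witness}\}$, a set in \npa. Call
$i$ {\em good\/} if, for each $n$ with $0^i1^n\in A$, the oracle contains
exactly one $n$-key. Write $\tau_n$ for the table this key carries. For
good $i$, let
\[ D_i=\{0^n \mid 0^i1^n\in A \text{ and } \tau_n(\chi_W(0^n))=1\}. \]
Then $D_i\sntt W$. On an input $0^n$ with $0^i1^n\in A$, guess an $n$-key,
check that it is in $A$, and output $0^n$ with the table it carries. On
any other input $x$, output $x$ with the constant table~$0$. So
$D_i\in\rsna$ whenever $i$ is good.

\medskip\noindent{\em Construction of $A$.}
We start with the empty oracle and only ever add strings. There is one
stage for each triple $(i,j,k)$, taken in some effective order. Machines
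are always run with the oracle as it currently stands. To {\em freeze\/} a
path is to mark the strings it queries as not to be added.

\medskip\noindent\underline{Stage $(i,j,k)$:}
The clocks give a polynomial $p$ such that $p(n)$ bounds the total time
taken by $M_j$ on $0^n$, one path of $F_i$ on the string $M_j$ outputs,
and one path of $N_k$ on the string $F_i$ outputs. Take the least
$n\geq 1$ with $p(n)<2^n$ that exceeds both the $n$ of every earlier stage
and the length of every query made, on any path, at an earlier stage.
\begin{enumerate}
\item Add the flag $0^i1^n$. Let $(q,\beta)$ be the output of $M_j(0^n)$.
If $F_i(q)$ has no accepting path, end the stage. Otherwise freeze the run
of $M_j(0^n)$ and the first accepting path of $F_i(q)$, and let
$(y,\gamma)$ be the output of that path.
\item Add the first unfrozen $n$-key carrying the table
$b\mapsto 1-\beta(\gamma(b))$.
\item If $N_k(y)$ has an accepting path, freeze the first one and add the
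first unfrozen $n$-witness.
\end{enumerate}

The required key and witness exist: there are $2^n$ choices for each, none
was frozen at an earlier stage, and this stage freezes at most $p(n)<2^n$
strings. The oracle is recursive, since each stage is a finite computation
and the membership of a string $w$ is settled once $n\geq|w|$.

What a stage finds remains true relative to the final oracle $A$. Within
the stage, frozen paths are undisturbed, and nothing is added after a
machine is found to have no accepting path. Later stages add only strings
too long to have been queried. Note also that $n$-flags, $n$-keys, and
$n$-witnesses are added only by the stage that chose $n$.

\medskip\noindent{\em Verification.}
Let $F_i^A$ be a multivalued 1-tt reduction from $K$ to $C=L(N_k^A)$.
Since $F_i^A$ has an accepting path on every input, no stage with first
index $i$ ended in step~1. So each of these stages added exactly one key,
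$i$ is good, and $D_i\in\rsna$.

Suppose that $D_i\onett K$ via $M_j$, and consider stage $(i,j,k)$. Let
$b=\chi_C(y)$. The two reductions give
\[ \chi_{D_i}(0^n)=\beta(\chi_K(q))=\beta(\gamma(b)). \]
But step~3 made $\chi_W(0^n)=b$, and so by step~2
\[ \chi_{D_i}(0^n)=\tau_n(b)=1-\beta(\gamma(b)). \]
This is a contradiction, so $K$ is not \onett-hard for \rsna.
\end{proof}

Two queries always suffice, as noted in~\cite{HHH98}. For any oracle $A$,
let $S$ be a $\leq_m^{p,A}$-complete set for \npa, such as the standard
bounded acceptance problem~\cite{BGS75}. Membership in a difference of two
\npa\ sets is decided by two parallel queries to $S$. Thus $S$ is
\twott-complete for every class between \npa\ and $\mathrm{DP}^A$. By
Corollary~\ref{c:where}, both \rsn\ and \dpcodp\ robustly have
2-tt-complete sets.

\begin{corollary}\label{c:main}
There is a recursive oracle $A$ such that every class $\mathcal C$ with
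\[ \rsna\subseteq\mathcal C\subseteq\dpcodpa \]
has a \twott-complete set and has no \onett-complete set.
\end{corollary}

\begin{proof}
Take $A$ from Theorem~\ref{t:main}. The set $S$ above is \twott-complete
for $\mathcal C$. A \onett-complete set for $\mathcal C$ would be hard for
\rsna\ and, by Theorem~\ref{t:form}, would have a multivalued 1-tt
reduction to an \npa\ set. Theorem~\ref{t:main} rules this out.
\end{proof}

Many-one reductions are 1-tt reductions, and 2-tt reductions are Turing
reductions, so we also have the following.

\begin{corollary}
There is a recursive oracle $A$ such that each of \rsna\ and \dpcodpa\ has
a $\leq_T^{p,A}$-complete set and has no $\leq_m^{p,A}$-complete set.
\end{corollary}

To summarize, a single three-step diagonalization handles both ends of the
interval in Corollary~\ref{c:main}. The lower end is the theorem of
Hemaspaandra, Hemaspaandra, and Hempel, and the upper end is their
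conjecture.

\end{document}
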